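\documentclass[aps,prb,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Exact criterion for the topological triple phase transition in non-Hermitian quasicrystals with complex asymmetric hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of the non-Hermitian Aubry-Andr\'e-Harper model with onsite potential $V\cos(x_j-ih)$ and asymmetric hopping $t+i\gamma\sin x_j$ is determined exactly, for all positive couplings and every Diophantine frequency. The topological and metal-insulator transitions occur together, at $Ve^{h}=2\sqrt{t^2+\gamma^2}$. Parity-time (PT) symmetry breaks either there or at $Ve^{-h}=2\gamma$, whichever comes first. Hence a triple phase transition occurs at a positive $h$ if and only if $4\gamma\sqrt{t^2+\gamma^2}\le V^2<4(t^2+\gamma^2)$. For $V=t=1$ this gives $\gamma\le\frac12(\sqrt5-2)^{1/2}\approx0.243$, in place of the numerical estimate $\gamma<0.1$. The second PT threshold affects neither the localization length nor the winding number. We derive it from a hidden conserved quantity of the momentum-space chain, which becomes positive definite there. As a special case, we prove the two phase boundaries found numerically by Schiffer \textit{et al.} at $h=0$.
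\end{abstract}

\maketitle

Non-Hermitian Hamiltonians describe waves and particles subject to gain and loss \cite{Ashida}. Their energies are in general complex, but with parity-time (PT) symmetry the spectrum can remain real up to a finite strength of the non-Hermiticity \cite{Bender}. A complex spectrum can also enclose a base energy, and this defines a topological winding number \cite{Gong}. Both properties have been tied to localization since the work of Hatano and Nelson on disordered chains \cite{HN}.

The connection is especially sharp in quasicrystals. Longhi showed that a complex phase in the potential of the Aubry-Andr\'e-Harper (AAH) model \cite{AA} drives a topological, a PT-breaking, and a metal-insulator (MI) transition at a single point \cite{Longhi}. A triple phase transition of this kind has been observed experimentally \cite{Weidemann}. Liu, Zhou, and Chen \cite{LZC} explained the coincidence with Avila's global theory \cite{Avila}, which controls the Lyapunov exponent at complex phases. The relation between this exponent and the winding number was developed further in Ref.~\cite{WWYZ}. Localization boundaries have since been calculated for models with modulated hopping \cite{Cai,Nonrec} and for models without PT symmetry \cite{Zhang}.

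A localization boundary, however, need not be a PT boundary. With modulated hopping, the real-complex transition is known to separate from the other two in several models \cite{Tang,Chen}. Schiffer \textit{et al.} \cite{Schiffer} introduced a PT-symmetric chain with complex asymmetric hopping, and found numerically two distinct boundaries for PT breaking and localization. Gandhi and Bandyopadhyay \cite{GB} added a complex phase to its potential, so that the model has two non-Hermitian parameters, $\gamma$ and $h$. On a ring of 233 sites with the other couplings set to unity, they observed a triple transition at $h=0.68$ for $\gamma<0.1$, and double or sequential transitions at larger $\gamma$. The model is not self-dual, and they did not obtain the transition points analytically.

In this paper, we find all three transition points of that model and prove a necessary and sufficient condition for them to coincide. The localization boundary is obtained with global theory, as in the works above. The main new step is the proof that PT symmetry breaks inside the metallic phase at an explicit threshold. To our knowledge, this threshold has not been derived before, even for $h=0$.

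The Hamiltonian of Ref.~\cite{GB} acts on a single-particle state as
\begin{equation}
(H\psi)_j=a(x_{j-1})\psi_{j-1}+a(x_{j+1})\psi_{j+1}+W(x_j)\psi_j,
\label{H}
\end{equation}
where $x_j=x+j\alpha$, $\alpha=2\pi\beta$, and
\begin{equation}
\begin{split}
a(x)&=t+i\gamma\sin x,\\
W(x)&=V\cos(x-ih)=v_+e^{ix}+v_-e^{-ix}.
\end{split}
\end{equation}
Here $v_\pm=Ve^{\pm h}/2$. We take $t,V,\gamma>0$ and $h\ge0$. The real phase $x$ is arbitrary, and the PT-symmetric choice of Ref.~\cite{GB} is $x=\pi-\pi\beta$.

We assume that $\beta$ is Diophantine, i.e., ${\rm dist}(n\beta,\mathbb Z)\ge c|n|^{-\tau}$ for some $c,\tau>0$ and all integers $n\ne0$. This includes the inverse golden mean and almost every real number. The spectrum of the infinite chain is denoted by $\Sigma$, and the PT phase is called unbroken when $\Sigma$ is real. A ring of $L$ sites, with Hamiltonian $H_L(x)$, is obtained by replacing $\beta$ with a continued-fraction approximant of denominator $L$.

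The topological phase is characterized by
\begin{equation}
w(E_B)=\lim_{L\to\infty}\int_0^{2\pi}\frac{d\theta}{2\pi i}\,
\partial_\theta\ln\det\left[H_L\!\left(x+\tfrac{\theta}{L}\right)-E_B\right].
\label{w}
\end{equation}
We call the phase nontrivial if $w(E_B)\neq0$ for some base energy $E_B\notin\Sigma$. In Eq.~\eqref{w}, $\theta$ shifts the hopping as well as the potential, which makes $w$ an integer. Localization is characterized by the Lyapunov exponent $\lambda(E)$ of the transfer matrix
\begin{equation}
T(x)=\begin{pmatrix}[E-W(x)]/a(x)&-1\\1&0\end{pmatrix},
\label{T}
\end{equation}
which propagates the sequence $a(x_j)\psi_j$.

The phase diagram is governed by two numbers,
\begin{equation}
h_c=\ln\frac{2\sqrt{t^2+\gamma^2}}{V},\qquad h_0=\ln\frac{V}{2\gamma}.
\label{hc}
\end{equation}
We prove the following three statements.

(a) \textit{Topological transition.} For $h\le\max(h_c,0)$, the winding number vanishes at every $E_B\notin\Sigma$. For $h>\max(h_c,0)$, the spectrum consists of finitely many loops, with $w=1$ inside them and $w=0$ outside (Appendices \ref{A} and \ref{B}).

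(b) \textit{PT transition.} The spectrum is real if and only if
\begin{equation}
h\le h_0\quad\text{and}\quad h\le\max(h_c,0)
\label{real}
\end{equation}
(Appendices \ref{C}--\ref{E}). Moreover, the largest $|{\rm Im}\,E|$ among the eigenvalues of the periodic and antiperiodic rings tends to zero when Eq.~\eqref{real} holds, and to a positive limit otherwise.

(c) \textit{MI transition.} The Lyapunov exponent is constant on $\Sigma$, so there is no mobility edge. It vanishes for $h\le h_c$, while for $h>h_c$
\begin{equation}
\lambda=\ln\frac{Ve^h+\sqrt{V^2e^{2h}-4\gamma^2}}{2\bigl(t+\sqrt{t^2+\gamma^2}\bigr)}>0.
\label{LE}
\end{equation}
For $h<h_c$ there is no normalizable eigenstate. For $h>\max(h_c,0)$ there are eigenstates that decay exponentially at the rate \eqref{LE}, and their energies are dense in $\Sigma$. These assertions hold for every $x$ (Appendices \ref{B} and \ref{F}).

The three transitions therefore occur at the same positive $h$ exactly when $0<h_c\le h_0$, that is, when
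\begin{equation}
\boxed{\,4\gamma\sqrt{t^2+\gamma^2}\le V^2<4(t^2+\gamma^2).\,}
\label{triple}
\end{equation}
The first inequality is equivalent to $\gamma\le\gamma_*$, where
\begin{equation}
\gamma_*^2=\tfrac12\left(\sqrt{t^4+V^4/4}-t^2\right).
\end{equation}
For $V=t=1$ we obtain $\gamma_*=0.2429\ldots$, more than twice the range identified in Ref.~\cite{GB}. When $h_c>0$, there are only two other possibilities. For $\gamma_*<\gamma\le V/2$, PT symmetry breaks first, at $h_0$, and a joint topological and MI transition follows at $h_c$. For $\gamma>V/2$, the symmetry is already broken at $h=0$.

Two limits connect these results with earlier work. As $\gamma\to0$, we have $h_0\to\infty$ and recover Longhi's value $h_c=\ln(2t/V)$. At $h=0$, the boundaries become $\gamma=V/2$ and $\sqrt{t^2+\gamma^2}=V/2$. These are the line and the quarter circle observed in Ref.~\cite{Schiffer}.

\begin{table}[t]
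\caption{Transition values of $h$ for $V=t=1$. The exact values follow from Eq.~\eqref{hc}. The numerical values are quoted from Ref.~\cite{GB}, where $L=233$ and $E_B=0$. A dash means that PT symmetry is broken for all $h$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 &\multicolumn{2}{c}{Exact}&\multicolumn{3}{c}{Ref.~\cite{GB}}\\
$\gamma$&PT&MI and top.&PT&MI&Top.\\ \hline
0.05&0.694&0.694&0.68&0.68&0.68\\
0.25&0.693&0.723&0.73&0.68&0.73\\
0.30&0.511&0.736&0.53&0.68&0.73\\
0.45&0.105&0.785&0.14&0.79&0.79\\
0.55&--&0.825&--&0.78&0.84
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} shows that all the transition points reported in Ref.~\cite{GB} lie within $0.06$ of the exact values. The separation of the PT transition from the other two is a true property of the infinite chain. The reported separation between the MI and topological transitions disappears in the infinite chain when $E_B$ is allowed to vary. We also prove that the 233-site ring has an exactly real spectrum at $\gamma=0.05$ and $h=0.68$. The imaginary parts of order $10^{-13}$ reported there thus do not signal PT breaking.

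The origin of $h_0$ is seen in momentum space. Substituting $\psi_j=\sum_nf_ne^{inx}e^{ijk_n}$, with $k_n=k+n\alpha$, gives the dual chain
\begin{equation}
(\hat Hf)_n=l_nf_{n-1}+2t\cos k_n\,f_n+r_nf_{n+1},
\label{dual}
\end{equation}
where $l_n=l(k_n)$, $r_n=r(k_n)$, and
\begin{equation}
l(k)=v_++\gamma\cos k,\qquad r(k)=v_--\gamma\cos k.
\end{equation}
For $h\le h_0$, all bond products $r_nl_{n+1}$ are nonnegative, and the chain has a Hermitian partner. For $h>h_0$, the function $r$ changes sign. A negative bond product does not by itself force complex energies. For example, two sites with energies $\pm1$ and hoppings $\pm\frac12$ have a real spectrum. The decisive fact is that solutions of $\hat Hf=Ef$ at $k=0$ carry a conserved quantity, which pairs the sites $n$ and $-n$. At the central site it equals
\begin{equation}
I=\tfrac{\gamma^2}{4}(E_+-E)(E-E_-)f_0^2+(\gamma-v_-)(\gamma+v_+)u_0^2,
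\label{I0}
\end{equation}
where $u_0=tf_0+\frac\gamma2(f_{-1}-f_1)$, and $E_-<E_+$ are explicit real energies. A state that decays at both ends of the dual chain has $I=0$. Once $v_-<\gamma$, this is impossible at any real energy between $E_-$ and $E_+$, because $I$ is then positive definite. A non-Hermitian operator need not have any eigenstates, so more is required to reach a conclusion about $\Sigma$. Appendices \ref{D} and \ref{E} supply this by applying the conservation law to the Green's function.

In summary, we have obtained the exact phase boundaries of the AAH model with a complex potential and complex asymmetric hopping. The larger potential harmonic $v_+$ controls localization and topology, while the smaller harmonic $v_-$ controls a separate PT instability. Their competition gives the criterion \eqref{triple}. For $h_0<h<h_c$, the system is a topologically trivial metal with a complex spectrum. This window can be wide, for example $0.105<h<0.785$ at $V=t=1$ and $\gamma=0.45$, which makes it a natural target for the circuit realization suggested in Ref.~\cite{GB}. We have not addressed the completeness of the localized eigenstates or the structure of the states at $h=h_c$.

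\appendix

\section{Ring determinant and Lyapunov exponents}
\label{A}

Throughout the appendices, $\langle\cdot\rangle$ denotes the average over the real part of a phase, and $c,C$ denote positive constants whose values may change. We define $\kappa>0$ and $\kappa_+\ge\kappa_-\ge0$ by
\begin{equation}
\sinh\kappa=t/\gamma,\qquad\cosh\kappa_\pm=\max(1,v_\pm/\gamma).
\end{equation}
Then $\kappa_+-\kappa$ has the same sign as $h-h_c$, and $h\le h_0$ means $v_-\ge\gamma$. The function $a$ vanishes only at $e^{ix}=e^{-\kappa}$ and $e^{ix}=-e^{\kappa}$. Jensen's formula gives
\begin{equation}
\begin{split}
\langle\ln|2a(x-iy)/\gamma|\rangle&=\max(\kappa,|y|),\\
\langle\ln|2l(k+i\sigma)/\gamma|\rangle&=\max(\kappa_+,|\sigma|),\\
\langle\ln|2r(k+i\sigma)/\gamma|\rangle&=\max(\kappa_-,|\sigma|).
\end{split}
\label{Jensen}
\end{equation}

Let $B$ be a periodic analytic $2\times2$ matrix function, not necessarily invertible, and let $B_n(x)=B(x_{n-1})\cdots B(x_0)$. Its top exponent is $\lim n^{-1}\langle\ln\|B_n\|\rangle$, and its two exponents add up to $\langle\ln|\det B|\rangle$. It is called dominated if $\mathbb C^2$ splits continuously into two invariant directions, one of which grows uniformly faster than the other. For $\det B=1$, this is uniform hyperbolicity. We use three published results, valid for irrational $\beta$.

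(F1) The top exponent is jointly continuous in the frequency and in the analytic function $B$, including along rational approximants \cite{AJS}.

(F2) If the two exponents differ, then $B$ is dominated if and only if the top exponent of $B(\cdot-iy)$ is affine in $y$ near $y=0$. In that case the invariant directions are holomorphic in the phase and in any holomorphic parameter, and the top exponent is harmonic in that parameter \cite{Avila,AJS}.

(F3) The quantity $\limsup n^{-1}\sup_x\ln\|B_n(x)\|$ does not exceed the top exponent \cite{Furman}.

We first derive a formula of Chambers type \cite{Chambers}. Impose $\psi_{j+L}=e^{iLk}\psi_j$ on the ring, and put $X=e^{iLx}$, $M=(2/\gamma)aT$, and $\mathcal F_L=(2/\gamma)^L\det(E-H_L)$. The usual expression for a periodic tridiagonal determinant is
\begin{equation}
\mathcal F_L={\rm tr}\,M_L(x)-2\mathcal A\cos Lk,
\label{ring}
\end{equation}
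where $\mathcal A=\prod_j2a(x_j)/\gamma$ and $\det M_L=\mathcal A^2$. From the zeros of $a$ we obtain
\begin{equation}
\begin{split}
\mathcal A&=c_0-X^{-1}-(-1)^LX,\\
c_0&=e^{L\kappa}+(-1)^Le^{-L\kappa}.
\end{split}
\end{equation}
The trace is a trigonometric polynomial of degree at most $L$ and is invariant under $x\to x+\alpha$. It therefore contains only the harmonics $0$ and $\pm L$. The coefficient of $e^{\pm ix}$ in $M$ is $\pm\left(\begin{smallmatrix}\mp2v_\pm/\gamma&-1\\1&0\end{smallmatrix}\right)$, and $\prod_je^{ix_j}=(-1)^{L-1}X$. Hence
\begin{equation}
{\rm tr}\,M_L=P_L(E)-c_+X-c_-X^{-1}.
\label{trace}
\end{equation}
Here $P_L$ is a polynomial of degree $L$, and $c_\pm=2\cos[L\arccos(v_\pm/\gamma)]$, understood as a polynomial in $v_\pm$. In particular, $\max(1,|c_\pm|)=e^{L\kappa_\pm+O(1)}$. Altogether,
\begin{equation}
\mathcal F_L=P_L(E)-2c_0\cos Lk-b_+X-b_-X^{-1},
\label{Ch}
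\end{equation}
with $b_+=c_+-2(-1)^L\cos Lk$ and $b_-=c_--2\cos Lk$.

The same determinant can be evaluated on the dual ring, where $X$ is the boundary twist. The dual recurrence is
\begin{equation}
\begin{split}
\begin{pmatrix}f_{n-1}\\f_n\end{pmatrix}&=\frac{\gamma}{2l_n}\hat M(k_n)\begin{pmatrix}f_n\\f_{n+1}\end{pmatrix},\\
\hat M(k)&=\frac2\gamma\begin{pmatrix}E-2t\cos k&-r(k)\\l(k)&0\end{pmatrix}.
\end{split}
\label{back}
\end{equation}
Comparing powers of $X$ gives $b_+=\prod_n2l_n/\gamma$ and $b_-=\prod_n2r_n/\gamma$. It also shows that $\hat M_L=\hat M(k_1)\cdots\hat M(k_L)$ satisfies
\begin{equation}
{\rm tr}\,\hat M_L=P_L-2c_0\cos Lk,\qquad\det\hat M_L=b_+b_-.
\label{dualtrace}
\end{equation}

At a rational frequency, the top exponent is $L^{-1}\langle\ln\varrho\rangle$, where $\varrho$ is the spectral radius of the product over one period. This radius is within a factor of two of $\max(|{\rm tr}|,|\det|^{1/2})$. Also, for a Laurent polynomial with powers $0,\pm1$, both the mean and the maximum of its log modulus on a circle equal the log modulus of its largest term, up to $O(1)$. The exponent of $M(\cdot-iy)$ on the ring is therefore
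\begin{equation*}
\max\{L^{-1}\ln|P_L(E)|,\ \kappa,\ \kappa_++y,\ \kappa_--y\}+O(1/L).
\end{equation*}
Set $y_0=(\kappa_--\kappa_+)/2$ and $G_0=\max\{\kappa,(\kappa_++\kappa_-)/2\}$. By (F1) at $y=y_0$, the limit
\begin{equation}
G(E)=\lim_{L\to\infty}\max\{L^{-1}\ln|P_L(E)|,\ G_0\}
\label{G}
\end{equation}
exists locally uniformly and is continuous. Using (F1) at general $y$, together with Eq.~\eqref{Jensen}, we find the exponent of $T(\cdot-iy)$:
\begin{equation}
\lambda(E,y)=\max\{G,\kappa_++y,\kappa_--y\}-\max(\kappa,|y|).
\label{Ly}
\end{equation}
The same argument, applied to Eq.~\eqref{dualtrace}, gives the top exponent of $\hat M(\cdot+i\sigma)$:
\begin{equation}
\hat\Lambda(E,\sigma)=\max\{G,\ \kappa+|\sigma|,\ \hat\kappa(\sigma)\}.
\label{Ldual}
\end{equation}
Here $2\hat\kappa(\sigma)=\max(\kappa_+,|\sigma|)+\max(\kappa_-,|\sigma|)$ is the sum of its two exponents.

Since $\lambda(E,0)\to\infty$ as $E\to\infty$, the set
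\begin{equation}
K=\{E:G(E)=G_0\}
\end{equation}
is compact. For $E\notin K$, choose $y$ close to $y_0$ with $|y|\ne\kappa$. Near $(E,y)$, Eq.~\eqref{Ly} reduces to $G-\max(\kappa,|y|)$, which is positive and affine in $y$. By (F2), $G$ is harmonic outside $K$. The maximum principle then shows that $\mathbb C\setminus K$ is connected. The minimum principle, with the removability of isolated singularities, shows that $K$ is nonempty and has no isolated points.

\section{Spectrum and winding number}
\label{B}

For $|y|<\kappa$, multiplication by $a(x_j-iy)$ has a bounded inverse. The standard criterion \cite{Johnson,SS} then applies: $E$ is outside the spectrum of $H(x-iy)$ if and only if $T(\cdot-iy)$ is uniformly hyperbolic. Hermiticity is not needed for this. Uniform hyperbolicity gives an exponentially decaying Green's function. In its absence, some phase admits a bounded nonzero solution, whose truncations and translates are approximate eigenvectors for every $x$.

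We apply (F2) to Eq.~\eqref{Ly} at $y=0$. If $G>\max(\kappa,\kappa_+)$, the exponent is positive and locally constant in $y$. If $G<\kappa_+$, then $G\ge G_0$ forces $\kappa,\kappa_-<\kappa_+$, and the exponent is positive with slope one. In the remaining case, the exponent either vanishes or has a kink. Therefore
\begin{equation}
\Sigma=\{E:G(E)=\max(\kappa,\kappa_+)\}.
\label{Sigma}
\end{equation}
On this set $\lambda=\max(0,\kappa_+-\kappa)$, which proves Eq.~\eqref{LE}.

For $h\le\max(h_c,0)$, we have $\max(\kappa,\kappa_+)=G_0$, so $\Sigma=K$. For $h>\max(h_c,0)$, we have $\kappa_+>G_0$, and $\Sigma$ is a compact level set of a nonconstant harmonic function. It consists of finitely many piecewise analytic loops, which bound the nonempty open set $\{G<\kappa_+\}$. In particular, it is not real.

In Eq.~\eqref{w}, $X$ goes once around the unit circle. If $G(E_B)>\max(\kappa,\kappa_+)$, the term $P_L$ in Eq.~\eqref{Ch} is exponentially larger than the others, and $w=0$. If $G(E_B)<\kappa_+$, the term $b_+X$ is exponentially larger than the others, and $w=1$. This proves statement (a).

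In the formula for $w$ written in Ref.~\cite{GB}, $\theta$ enters only the potential, so that $v_\pm\to v_\pm e^{\pm i\theta/L}$. Inside the loops, $b_+X$ still dominates by (F1), but its phase now advances by $\theta\coth\kappa_++o(1)$. That formula thus gives $\coth\kappa_+$ inside the loops. This is close to one for small $\gamma$, but is not quantized.

\section{Unbroken PT phase and finite rings}
\label{C}

Let $h\le h_0$, so that $l,r\ge0$. Consider the Hermitian ring with onsite energies $2t\cos k_n$, hoppings $\sqrt{r_nl_{n+1}}$, and flux $\vartheta$. The trace in Eq.~\eqref{dualtrace} depends on the hoppings only through the bond products. The normalized characteristic polynomial of this ring is therefore
\begin{equation}
P_L(E)-2c_0\cos Lk-2\sqrt{b_+b_-}\cos\vartheta.
\label{Herm}
\end{equation}
For all real $k$ and $\vartheta$, its roots lie in a real interval $[-C,C]$ independent of $L$. Taking either $\cos\vartheta=0$ or $\cos Lk=0$, we see that this holds for both polynomials $P_L\pm c_*$, where $c_*=2\max(c_0,\sqrt{c_+c_-})$.

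Write $E=\varepsilon+i\eta$ and choose the sign so that $|P_L(\varepsilon)\pm c_*|\ge c_*$. Factorization over the real roots gives
\begin{equation}
|P_L(E)\pm c_*|\ge c_*\left[1+\frac{\eta^2}{(|\varepsilon|+C)^2}\right]^{L/2}.
\end{equation}
Since $L^{-1}\ln c_*\to G_0$, we get $G(E)>G_0$ whenever $\eta\ne0$. Thus $K$ is real. By Appendix \ref{B}, Eq.~\eqref{real} is sufficient for $\Sigma$ to be real.

The ring of Ref.~\cite{GB} has $\beta=144/233$, $k=0$, and $X=-1$. Its eigenvalues solve $P_L=2c_0-c_+-c_-$. For $h\le\min(h_0,h_c)$ we have $0<c_\pm\le2\cosh L\kappa$, while $c_0=2\sinh L\kappa$. The right-hand side is thus in $[-2c_0,2c_0]$ provided that $\tanh L\kappa\ge\frac12$. By Eq.~\eqref{Herm}, all eigenvalues are then exactly real. This covers $V=t=1$, $\gamma=0.05$, and $h=0.68$.

We next relate large rings to $\Sigma$ for arbitrary parameters. Outside $\Sigma$, one term dominates Eq.~\eqref{Ch}, and $L^{-1}\ln|\mathcal F_L|\to\max(G,\kappa_+)$ locally uniformly. Ring eigenvalues therefore accumulate only on $\Sigma$.

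Conversely, suppose that a disk centered at a boundary point of $\Sigma$ contains no periodic or antiperiodic eigenvalue for infinitely many $L$. The two functions $L^{-1}\ln|\mathcal F_L|$ are harmonic and bounded above in the disk, and have the same limit outside $\Sigma$. Along a subsequence, they converge to one nonconstant harmonic function $\phi$, which equals $\max(\kappa,\kappa_+)$ at the center. If $h\le h_c$, then $\phi\ge\kappa$, because the two determinants differ by $4\mathcal A$. If $h>h_c$, then $\Sigma$ is real or consists of loops, so $\phi\ge\kappa_+$ by continuity. Both cases contradict the minimum principle. Hence the largest $|{\rm Im}\,E|$ on the two rings converges to $\max_\Sigma|{\rm Im}\,E|$.

\section{Resolvent estimate}
\label{D}

To finish the proof of (b), we must show that $\Sigma$ is not real when $h_0<h\le h_c$. We assume these inequalities here and in Appendix \ref{E}. Then $\kappa_-=0$, $\kappa_+\le\kappa$, $\Sigma=K$, and $\lambda(E)=G(E)-\kappa$. Set
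\begin{equation}
y_1=\kappa/4-\kappa_+/2.
\end{equation}
On the strip $|y-y_1|<\kappa/4$, the matrix $T(x-iy)$ is bounded, and Eq.~\eqref{Ly} gives $\lambda(E,y)=\lambda(E)$. Thus $H(x-iy_1)$ has spectrum $K$, and for $E\notin K$ we have uniform hyperbolicity throughout the strip.

Let $R(E)$ be the resolvent of the dual chain \eqref{dual} with $l,r$ replaced by $e^{y_1}l,e^{-y_1}r$. This chain and $H(x-iy_1)$ are the same Laurent polynomial in two unitaries obeying $SU=e^{i\alpha}US$. For irrational $\beta$, all such pairs generate canonically isomorphic $C^*$-algebras \cite{Davidson}. The two operators therefore have the same spectrum and the same resolvent norm, for all real $x$ and $k$. We show that
\begin{equation}
\|R(E)\|\le C\lambda(E)^{-5}
\label{res}
\end{equation}
for $E\notin K$ in any bounded set. The idea of bounding the angle between the stable and unstable directions by the Lyapunov exponent is Avila's \cite{AvilaKAM}. We give a full proof of the version needed here.

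Let $\mathbf s(z)$ and $\mathbf u(z)$ be unit vectors in these directions, and let $\Pi(z)$ project onto $\mathbf s$ along $\mathbf u$. The matrix $\Pi$ is holomorphic in the strip, and $\|\Pi\|^{-1}$ is the sine of the angle between the directions. On each horizontal line,
\begin{equation}
2\lambda=\langle\ln\|T\mathbf u\|-\ln\|T\mathbf s\|\rangle\le C\langle\|\Pi\|^{-1}\rangle.
\end{equation}
Each line thus has a point where $\|\Pi\|\le C/\lambda$. Since $\Pi(z+\alpha)=T(z)\Pi(z)T(z)^{-1}$, a step along the orbit changes $\ln\|\Pi\|$ by at most a constant. By the Diophantine condition, an orbit enters every interval of length $\rho<1$ within $C\rho^{-\tau}$ steps. Consequently, every horizontal segment of length $\rho$ contains a point where
\begin{equation}
\ln\|\Pi\|\le\ln(C_1/\lambda)+C_1\rho^{-\tau}.
\label{good}
\end{equation}

We combine this with the minimum modulus theorem (Ref.~\cite{Levin}, Chap.~I, Theorem 11). If $\varphi$ is holomorphic on $|z|\le6\rho$, with $\ln|\varphi(0)|=Q$ and $\ln|\varphi|\le Q'$, then
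\begin{equation}
\ln|\varphi(z)|\ge Q-C_2(Q'-Q)
\label{minmod}
\end{equation}
for $|z|\le\rho$, outside disks whose radii sum to at most $\rho/4$. The constant $C_2$ is absolute. Some horizontal segment of length $\rho$ in $|z|\le\rho$ avoids all these disks.

Let $Q(d)$ be the largest log modulus of an entry of $\Pi$ on $|y-y_1|\le d$. Suppose that $Q(d)\ge4\ln(C_1/\lambda)$, and take $\rho=[4C_1/Q(d)]^{1/\tau}$. The right-hand side of Eq.~\eqref{good} is then at most $Q(d)/2$. Applying Eq.~\eqref{minmod} around a point where $Q(d)$ is attained gives
\begin{equation}
Q(d+6\rho)\ge\left(1+\frac1{2C_2}\right)Q(d).
\end{equation}
We iterate this from $d=\kappa/8$. The increments of $d$ sum to at most $CQ(\kappa/8)^{-1/\tau}$. If $Q(\kappa/8)$ also exceeded a sufficiently large constant, this sum would be below $\kappa/16$. Then $\Pi$ would be unbounded on $|y-y_1|\le3\kappa/16$, which is impossible. Therefore $\|\Pi\|\le C\lambda^{-4}$ on $|y-y_1|\le\kappa/8$.

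Next, consider the subharmonic function
\begin{equation*}
\ln\|T_n(z)\Pi(z)\|=\ln\|\Pi(z)\|+\sum_{j=0}^{n-1}\ln\|(T\mathbf s)(z+j\alpha)\|.
\end{equation*}
On the line $y=y_1$, it is bounded above by its average against a smooth radial bump of radius $\kappa/8$. This averaging turns $\ln\|T\mathbf s\|$ into a smooth function of mean $-\lambda$, whose derivatives are bounded independently of $E$. By Fourier expansion and the Diophantine condition, its orbit sums equal $-n\lambda+O(1)$. Hence $\|T_n\Pi\|\le C\lambda^{-4}e^{-n\lambda}$. Up to signs and bounded factors $1/a$, the entries of the Green's function at distance $n$ from the diagonal are entries of $T_n\Pi$. Summing over $n$ proves Eq.~\eqref{res}.

\section{PT breaking inside the metallic phase}
\label{E}

\textit{Conserved quantity.} Define
\begin{equation}
\begin{gathered}
u_n=tf_n+\tfrac\gamma2(f_{n-1}-f_{n+1}),\qquad s=\tfrac\gamma2(v_++v_-),\\
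p=tv_--\tfrac\gamma2E,\qquad q=tv_++\tfrac\gamma2E.
\end{gathered}
\end{equation}
Since $l_n+r_n=v_++v_-$, row $n$ of $\hat Hf=Ef$ is equivalent to either of the relations
\begin{equation}
r_nu_n=pf_n+sf_{n-1},\qquad l_nu_n=qf_n-sf_{n+1}.
\label{first}
\end{equation}
These imply
\begin{gather}
s\,r_{n+1}u_{n+1}=\mathcal Df_n-p\,l_nu_n,\label{elim}\\
l_{n-1}u_{n-1}+2t\cos k_n\,u_n+r_{n+1}u_{n+1}=Eu_n,\label{ueq}
\end{gather}
where
\begin{equation}
\begin{gathered}
\mathcal D=pq+s^2=\tfrac{\gamma^2}4(E_+-E)(E-E_-),\\
E_\pm=\pm\left(v_+e^{\mp\kappa}+v_-e^{\pm\kappa}\right).
\end{gathered}
\end{equation}

We use three momentum orbits, which are disjoint modulo $2\pi$:
\begin{equation*}
\begin{array}{lll}
\text{I:}&k_n=n\alpha,&n\in\mathbb Z,\\
\text{II:}&k_n=n\alpha,&n\in\mathbb Z+\frac12,\\
\text{III:}&k_n=\pi+n\alpha,\quad&n\in\mathbb Z+\frac12.
\end{array}
\end{equation*}
On each of them $\cos k_{-n}=\cos k_n$. Equation \eqref{ueq} then says that $n\mapsto u_{-n}$ solves the transposed eigenvalue equation. Its Wronskian with $f$ is independent of $n$. Multiplying this Wronskian by $s$ and using Eq.~\eqref{first}, we obtain the conserved quantity
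\begin{equation}
\begin{split}
I&=s\,(r_nu_{-n}f_{n+1}-l_{n+1}u_{-n-1}f_n)\\
&=\mathcal Df_nf_{-n}-r_nl_nu_nu_{-n}.
\end{split}
\label{I}
\end{equation}
On orbit I, setting $n=0$ gives Eq.~\eqref{I0}. Since $r_0l_0<0$, we can write $I=Z_+Z_-$, with
\begin{equation}
Z_\pm=\sqrt{\mathcal D}\,f_0\pm i\sqrt{-r_0l_0}\,(qf_0-sf_1)/l_0.
\end{equation}
On orbits II and III, setting $n=-\frac12$ gives $I=(s/p)Z_+Z_-$, with
\begin{equation}
Z_\pm=\sqrt{-\mathcal D}\,f_{-1/2}\pm i\,(pf_{1/2}+sf_{-1/2}).
\end{equation}
We call $(E_-,E_+)$ the \textit{forbidden set} of orbit I, and $\mathbb R\setminus[E_-,E_+]$ the forbidden set of orbits II and III. On the latter set $pq<0$, so $p\ne0$. On its forbidden set, $I$ is a definite quadratic form in the central pair of amplitudes, $(f_0,f_1)$ or $(f_{-1/2},f_{1/2})$.

An orbit is called \textit{cut} if $r_nl_n=0$ somewhere on it. We prove two claims.

\textit{Claim 1. Let $E_*$ belong to the forbidden set of an uncut orbit. If all points of $K$ near $E_*$ are real, then $E_*\notin K$.}

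We work in a small disk around $E_*$, which may be shrunk, and write $E=\varepsilon+i\eta$. The function $\lambda$ is positive and harmonic in each half disk, so Harnack's inequality gives $\lambda\ge c|\eta|$. By Eq.~\eqref{res},
\begin{equation}
\|R(E)\|\le C|\eta|^{-5}.
\label{res2}
\end{equation}
We continue $R$ across the real axis in four steps.

\textit{Step 1: a zero-free function.} Put $g_{mn}=e^{-y_1(m-n)}R_{mn}$. For large $|E|$, the Neumann series shows that $g$ is the Green's function of $\hat H$. There is then a solution $f$, unique up to scale, that decays as $n\to+\infty$. The transposed solution $u_{-n}$ decays as $n\to-\infty$, and is nonzero by Eq.~\eqref{elim}. The standard formula for a tridiagonal Green's function becomes
\begin{equation}
I\,g_{m,-n}=-s\,f_mu_n,\qquad m+n\ge0.
\label{green}
\end{equation}
The ratio $f_{n+1}/f_n=g_{n+1,n}/g_{nn}$ continues meromorphically to the connected set $\mathbb C\setminus K$. This defines a nonzero solution $f$, up to scale, on that whole set, and Eq.~\eqref{green} remains valid there.

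In the disk, Eq.~\eqref{elim} gives $|f_n|\le C(|u_n|+|u_{n+1}|)$. With $\mathbf f_N=(f_N,f_{N+1})^T$, Eqs.~\eqref{res2} and \eqref{green} now yield
\begin{equation}
\|\mathbf f_N\|^2\le C|\eta|^{-5}e^{-2y_1N}|Z_+Z_-|,\qquad N\ge0.
\label{decay}
\end{equation}
Thus $F=Z_+/Z_-$ is holomorphic and has no zeros for $\eta\ne0$. For $N=0$ or $\frac12$ we have $|Z_\pm|\le C\|\mathbf f_N\|$, so that
\begin{equation}
\bigl|\ln|F|\bigr|\le C+5\ln(1/|\eta|).
\label{Fbound}
\end{equation}
Because $\hat H$ is real, $F(\bar E)\overline{F(E)}=1$.

\textit{Step 2: approximation by a finite chain.} Iterating Eq.~\eqref{back} gives $Z_\pm=\xi_\pm\mathbf f_N$, where the row vectors $\xi_\pm(E)$ satisfy
\begin{equation}
|\det(\xi_+,\xi_-)|\le C\prod_{0<n\le N}|r_n/l_n|.
\end{equation}
We show that this product is at most $e^{-\kappa_+N+o(N)}$ along a sequence $N\to\infty$. Equidistribution and upper semicontinuity give $\sum\ln|r_n|\le N\langle\ln|r|\rangle+o(N)$. By Eq.~\eqref{Jensen}, it suffices to have
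\begin{equation}
\sum_{0<n\le N}\ln|l_n|\ge N\langle\ln|l|\rangle-o(N).
\label{lsum}
\end{equation}
This is immediate if $l$ has no real zero. Otherwise, let $\pm k_*$ be its zeros, and let $d_N>0$ be the distance modulo $2\pi$ from $k_*$ to $\{k_n:|n|\le N\}$. For each of the infinitely many $N$ with $d_{N+1}<d_N$, two orbit points with indices at most $2N+1$ apart lie within $2d_N$ of each other. Hence $d_N\ge cN^{-\tau}$, and $|l_n|\ge cN^{-2\tau}$ for $|n|\le N$. Truncating $\ln|l|$ at this level gives a function of variation $O(\ln N)$. Koksma's inequality bounds the error of its orbit average by this variation times the discrepancy, which is $O(N^{-c})$ for Diophantine $\beta$ \cite{KN}. This proves Eq.~\eqref{lsum} for those $N$.

In an orthonormal basis whose first vector is $\mathbf f_N/\|\mathbf f_N\|$, write $\xi_\pm=Z_\pm\|\mathbf f_N\|^{-1}(1,\nu_\pm)$. The function $\ln\|(1,\nu)\|$ is Lipschitz with constant less than one. Using Eq.~\eqref{decay} and $2y_1+\kappa_+=\kappa/2$, we obtain
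\begin{equation}
\begin{split}
\left|\ln|F|-\ln\frac{\|\xi_+\|}{\|\xi_-\|}\right|&\le|\nu_+-\nu_-|\\
&=\frac{|\det(\xi_+,\xi_-)|\,\|\mathbf f_N\|^2}{|Z_+Z_-|}\\
&\le C|\eta|^{-5}e^{-\kappa N/2+o(N)}.
\end{split}
\label{approx}
\end{equation}

\textit{Step 3: boundary values.} Since $E_*$ is in the forbidden set, $\xi_-(E)=\overline{\xi_+(\bar E)}$. Therefore $|\ln(\|\xi_+\|/\|\xi_-\|)|$ is at most the sum of $|\ln|\xi(E)/\xi(\bar E)||$ over the two components $\xi$ of $\xi_+$. Each component is a polynomial of degree $O(N)$ in $E$ and $\sqrt{\mathcal D}$. It is not identically zero, because $Z_+$ does not vanish on a nonzero real solution. The substitution
\begin{equation}
E=\tfrac12(E_++E_-)+\tfrac14(E_+-E_-)(\zeta+\zeta^{-1})
\end{equation}
is conformal near $E_*$, and turns $\xi$ into a constant times $O(N)$ factors $(\zeta-\zeta_j)^{\pm1}$. After integration over $\varepsilon$ at height $\eta>0$, each factor contributes at most
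\begin{equation*}
\iint_{|{\rm Im}\,E|<\eta}\frac{|\zeta'(E)|\,d^2E}{|\zeta(E)-\zeta_j|}\le C\eta\ln\frac1\eta,
\end{equation*}
uniformly in $\zeta_j$. All integrals are restricted to the neighborhood of $E_*$. The total is $O(N\eta\ln\eta^{-1})$. We choose $\eta_N=N^{-2}$ along the sequence of Step 2. Together with Eq.~\eqref{approx}, this gives
\begin{equation}
\int\bigl|\ln|F(\varepsilon+i\eta_N)|\bigr|\,d\varepsilon\longrightarrow0.
\label{bv}
\end{equation}

\textit{Step 4: reflection.} The function $\ln|F|$ is odd in $\eta$, harmonic for $\eta\ne0$, and integrable by Eq.~\eqref{Fbound}. Its distributional Laplacian vanishes on even test functions by symmetry. For an odd test function $\chi$, we apply Green's formula to $\ln|F|$ and $\chi(E-i\eta_N)$ in the region $\eta>\eta_N$. The only boundary term tends to zero by Eq.~\eqref{bv}, so the Laplacian vanishes on $\chi$ as well. By Weyl's lemma, $\ln|F|$ is harmonic across the axis. Hence $F$ extends holomorphically, without zeros, to a disk around $E_*$.

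Normalize $f$ by $Z_-=1$ and $Z_+=F$. All $f_n$ and $u_n$ are then holomorphic in this disk, and $I\ne0$. Equation \eqref{green} extends $g_{mn}$ to the disk for $m\ge n$. The relation $g_{mn}=g_{nm}\prod_{j=m}^{n-1}r_j/l_{j+1}$ does so for $m<n$. The log modulus of any matrix element of $R$ between finitely supported unit vectors is thus subharmonic in the disk. By Eq.~\eqref{res2}, it is bounded by the integrable function $C+5\ln(1/|\eta|)$. The mean-value inequality then bounds it near $E_*$ by a constant independent of the vectors. So $\|R(E)\|$ stays bounded as $E\to E_*$, and $E_*\notin K$. This proves Claim 1.

\textit{Claim 2. If an orbit is cut and $K$ is real, then $K$ contains a point outside the closure of the forbidden set of that orbit.}

Let $n_0$ be the smallest nonnegative index with $r_{n_0}l_{n_0}=0$. We have $n_0>0$, since $r_0l_0\ne0$ on orbit I. Only one factor vanishes, since $r_n+l_n>0$. We treat $r_{\pm n_0}=0$. The other case follows from the symmetry $n\to-n$, $v_+\leftrightarrow v_-$, $\gamma\to-\gamma$ of Eq.~\eqref{first}.

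The matrix $\hat H$ is now block triangular, with a finite diagonal block $B$ on $-n_0<n\le n_0$. For large $|E|$, the corresponding block of $g$ is the inverse of $E-B$. By continuation, the same holds on $\mathbb C\setminus K$. Every eigenvalue $E$ of $B$ thus lies in $K$ and is real.

Take a real eigenvector $f$ of $B$ and extend it by zero. It satisfies all rows $|n|\le n_0$ of $\hat Hf=Ef$. The second expression in Eq.~\eqref{I} is therefore constant on this range, and it vanishes at $n=n_0$. The central pair of amplitudes is nonzero, since otherwise the recurrence would give $f=0$. Hence $E$ is not in the forbidden set.

It remains to exclude $E=E_\pm$. There $\mathcal D=0$ and $p\ne0$, and Eq.~\eqref{elim} reads $p\,l_nu_n=-s\,r_{n+1}u_{n+1}$. Descending from $r_{n_0}=0$ gives $u_{-n_0}=0$. But $u_{-n_0}=-\frac\gamma2f_{-n_0+1}$, so again $f=0$. This proves Claim 2.

\textit{Completion of the proof.} Suppose that $K$ is real. The real zeros of $r$ form a single pair $\pm k$, so $r$ cuts at most one of the three orbits. The same is true of $l$.

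If orbit I were cut, Claim 2 would give a point of $K$ outside $[E_-,E_+]$. One of the orbits II and III would be uncut, and Claim 1 would exclude that point. So orbit I is uncut, and Claim 1 shows that $K$ does not meet $(E_-,E_+)$. By Claim 2, orbit II is then uncut as well, and Claim 1 gives $K\subset\{E_-,E_+\}$. This is impossible, since $K$ is nonempty and has no isolated points. Thus $\Sigma=K$ is not real, and statement (b) is proved.

For fixed $V$ and $\gamma$, orbits I and II are both uncut except at countably many values of $h$. Away from these values, Claim 1 gives a stronger conclusion: for $h_0<h\le h_c$, nonreal energies are dense in $\Sigma$.

\section{Delocalized and localized behavior}
\label{F}

In terms of $\varphi(k)=\sum_j\psi_je^{-ijk}$, the equation $H\psi=E\psi$ becomes
\begin{equation}
\begin{split}
&e^{ix}l(k)\varphi(k-\alpha)+e^{-ix}r(k)\varphi(k+\alpha)\\
&\qquad=(E-2t\cos k)\varphi(k).
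\end{split}
\label{FT}
\end{equation}

For $h<h_c$, we adapt Delyon's duality argument \cite{Delyon}. If $\psi\ne0$ is normalizable, then $f_n=e^{-inx}\varphi(k_n)$ is a nonzero dual solution for a set of $k$ of positive measure. By Poincar\'e recurrence, for almost every such $k$ the norm $\|\mathbf f_{-n}\|$ returns infinitely often to a compact subset of $(0,\infty)$. By Oseledets' theorem, zero must then be an exponent of the recurrence \eqref{back}. However, Eqs.~\eqref{Jensen} and \eqref{Ldual} show that its exponents are $G-\kappa_+$ and $\kappa_--G$. Neither vanishes, because $G\ge\kappa>\kappa_+\ge\kappa_-$. Hence no normalizable eigenstate exists.

For $h>\max(h_c,0)$, we construct eigenstates from dual Bloch waves, following the idea of Aubry and Andr\'e \cite{AA}. Fix $E_*\in\Sigma$, so that $G(E_*)=\kappa_+$, and fix $0<\sigma_0<\kappa_+-\kappa$. For $E$ near $E_*$ and $|\sigma|<\sigma_0$, Eq.~\eqref{Ldual} gives $\hat\Lambda=G>\hat\kappa(\sigma)$. By (F2), $\hat M$ is dominated on this strip. Holomorphic line bundles over the product of an annulus and a disk are trivial, so the dominant direction is spanned by a nonvanishing periodic holomorphic vector $\mathbf e(k,E)$. Since $l$ has no zero in the strip,
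\begin{equation}
\frac{\gamma}{2l(k)}\hat M(k)\,\mathbf e(k)=\mu(k,E)\,\mathbf e(k-\alpha),
\end{equation}
with $\mu$ holomorphic and nonzero.

The mean of $\ln|\mu|$ equals $G-\kappa_+$ on every horizontal line. Hence $\mu$ has zero winding, and $\ln\mu$ is periodic. Put $\Theta(E)=\langle\ln\mu\rangle$. By the Diophantine condition, the equation $\ln\mu=\Theta+\chi(k-\alpha)-\chi(k)$ has a periodic solution $\chi$ that is holomorphic in the strip. The first component $\varphi$ of $e^\chi\mathbf e$ is then a nonzero solution of Eq.~\eqref{FT}, with $e^{ix}$ replaced by $e^\Theta$. Whenever
\begin{equation}
\Theta(E)\in i(x+\alpha\mathbb Z+2\pi\mathbb Z),
\label{quant}
\end{equation}
its Fourier coefficients form, after a lattice translation, an eigenstate of $H$.

The function $\Theta$ is holomorphic, with real part $G-\kappa_+$. It is therefore an open map, and $\Theta(E_*)$ is purely imaginary. The set in Eq.~\eqref{quant} is dense in the imaginary axis, so the condition has solutions arbitrarily close to $E_*$.

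At each such energy $G=\kappa_+$, and the construction works on the full strip $|\sigma|<\kappa_+-\kappa=\lambda$. A different choice of $\mathbf e$ changes $\Theta$ only by an element of $i(\alpha\mathbb Z+2\pi\mathbb Z)$, so Eq.~\eqref{quant} is unaffected. The eigenstate thus decays at least at the rate $\lambda$. It cannot decay faster, by (F3) and $\|T_n^{-1}\|=\|T_n\|$. Therefore
\begin{equation}
\lim_{|j|\to\infty}\frac{\ln(|\psi_j|+|\psi_{j+1}|)}{|j|}=-\lambda,
\end{equation}
which completes the proof of statement (c).

\end{document}
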